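# BOX-COUNTING DIMENSION AND CENTRAL LIMIT THEOREM FOR SCHRÖDINGER POTENTIALS RECONSTRUCTED FROM RANDOM ENERGY LEVELS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the even reflectionless potential $V_N$ whose bound state energies are the first $N$ terms of a random sequence. The level spacings are either independent or those of the $\mathrm{Sine}_\beta$ process, so that Poisson, GOE, GUE and GSE spectra are included. In 1995 Ramani, Grammaticos and Caurier predicted that, for GUE spacings, the fractal dimension of the graph of $V_N$ tends to $2$. Later computations on random matrix spectra gave values between $1.6$ and $1.8$.

We prove that on every fixed interval the box-counting dimension tends to $2$, at all scales $N^{-\alpha}$ with $0<\alpha\le 1/2$, regardless of the spacing law and of the spectral rigidity. We also show that almost surely no even locally integrable potential has the whole sequence as its spectrum. For independent spacings we obtain a Law of Large Numbers and a Central Limit Theorem for $V_N$, with an explicit correlation function.

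## 1. Introduction

We consider the one-dimensional Schrödinger operator

$$H=-\frac{d^2}{dx^2}+V(x),\qquad x\in\mathbb R,\qquad V(-x)=V(x),\tag{1.1}$$

with *randomly prescribed energy levels*, and we describe the potential on compact sets when the number of levels is large.

The high eigenvalues of a regular potential well are locally equally spaced. Random matrix statistics are instead associated with classically chaotic systems, according to the Bohigas–Giannoni–Schmit conjecture [2]. To test the converse of that conjecture, Wu, Vallières, Feng and Sprung [29] fitted a one-dimensional, hence integrable, system to a finite GOE spectrum. Wu and Sprung [27] did the same for the first 500 zeros of the Riemann zeta function. They found a rough potential, whose graph had a measured box-counting dimension of $1.5$.

Ramani, Grammaticos and Caurier [19] replaced the fit by the dressing transformation, which produces an $N$-soliton potential of the KdV equation with exactly the required levels. Their computations for levels with GUE spacings suggested that the dimension tends slowly to $2$. Wu and Sprung [28] objected that the answer could depend on the long-range rigidity of the spectrum. Van Zyl and Hutchinson [26] then asked whether the dimension is universal or depends on the spacing distribution and the rigidity. They measured $1.5$ for the zeta zeros and $1.8$ for the primes, and favoured the second alternative (see also [22] and the review [21]).

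For GOE spectra, Ujfalusi, Varga and Schumayer [24] found a slowly increasing dimension, probably at least $1.6$. They argued that the potentials have no continuous limit, so that the construction of [29] fails for an infinite spectrum. Most recently, Hayashi and Sakai [10] used $5\times10^4$ levels and obtained an exponent close to $1.79$ for each of GOE, GUE and GSE.

All of these results are numerical. The convergence of reflectionless approximations to regular confining potentials was analysed in [20], but we know of no proof concerning the dimension for random levels. We prove here that it is $2$, both for independent spacings and for random matrix spectra (Theorem 2.3), and that the even potential with infinitely many random levels does not exist (Theorem 2.4). For independent spacings we also identify the mean and the fluctuations of the potential (Theorem 2.5).

## 2. Statement of results

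Let $0<E_1<E_2<\cdots$ tend to infinity. For $N\ge1$ put

$$T=E_{N+1},\qquad \kappa_j=\sqrt{T-E_j},\qquad c_j^2=2\kappa_j\prod_{i\le N,\ i\ne j}\left|\frac{\kappa_i+\kappa_j}{\kappa_i-\kappa_j}\right|,\qquad j\le N.$$

The dressing transformation used in [10, 19, 22, 24, 26] yields the Kay–Moses potential [12]

$$V_N(x)=T-2\frac{d^2}{dx^2}\log\det\left[\delta_{ij}+\frac{c_ic_j}{\kappa_i+\kappa_j}e^{-(\kappa_i+\kappa_j)x}\right]_{i,j=1}^N.\tag{2.1}$$

It is the unique even reflectionless potential that tends to $T$ at infinity and has the eigenvalues $E_1,\dots,E_N$.

On compact sets, $V_N$ is governed by the *parity* of the counting function $\mathsf n(E)=\#\{j:E_j\le E\}$. We define

$$s(E)=(-1)^{\mathsf n(E)},\qquad \Sigma(E)=\int_0^Es(t)\,dt,\qquad A_T(x)=\int_0^Ts(E)\frac{\sin(2x\sqrt E)}{2\sqrt E}\,dE,\tag{2.2}$$

so that $A_T'(x)=\int_0^Ts(E)\cos(2x\sqrt E)\,dE$. Our first result is deterministic. It assumes square-root cancellation in $\Sigma$: for every $\epsilon>0$,

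$$|\Sigma(E)-\Sigma(E')|\le C_\epsilon|E-E'|^{1/2}(1+E+E')^\epsilon,\qquad E,E'\ge0.\tag{2.3}$$

**Theorem 2.1 (Asymptotic formula).** *Assume (2.3), and fix $L,\epsilon>0$. Then, uniformly for $|x|\le L$ as $N\to\infty$,*

$$V_N(x)=A_T'(x)+A_T(x)^2+\mathcal O(T^{1/4+\epsilon}),\tag{2.4}$$

$$\int_0^xV_N=A_T(x)+\int_0^xA_T^2+\mathcal O\big(1+\|A_T\|_{L^2(0,L)}\big).\tag{2.5}$$

The proof encodes all the solitons in one Cauchy transform, evaluated on a contour away from the spectrum, and isolates the term that is linear in it. Girotti, Grava, McLaughlin and Najnudel [7] used this device to prove limit theorems for random solitons of the focusing nonlinear Schrödinger equation. In their setting the spectrum stays bounded, and the inverse problem is a small perturbation of an averaged one. Here the spectrum is unbounded and the perturbation is not small.

*Remark* 2.2. For the zeta zeros, provided their ordinates are distinct, $-s$ is the sign of Hardy's function $Z$. Condition (2.3) is not known for this sequence or for the primes, and we make no claim about the dimension in those two cases.

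**2.1. Random energy levels.** We take $E_j=\xi_1+\dots+\xi_j$, with unit mean spacing, in one of the following two models.

- **(I) Independent spacings.** The $\xi_j$ are i.i.d. and positive, with mean $1$, variance $\sigma^2>0$ and a finite exponential moment. This includes Poisson levels and the Wigner surmises.
- **(II) Random matrix spacings.** For some $\beta>0$, $(\xi_j)$ is the stationary sequence of consecutive spacings of the $\mathrm{Sine}_\beta$ process [25] of intensity $1$, taken under its Palm measure. For $\beta=1,2,4$ these are the unfolded bulk spectra of GOE, GUE and GSE.

We count boxes as in [26]. Fix $0\le a<b$. Rescale the two axes so that the smallest rectangle containing the graph of $V_N$ over $[a,b]$ becomes the unit square, and divide this square into $q^2$ equal cells. Let $\mathcal N_N(q)$ be the number of cells that meet the graph.

**Theorem 2.3 (Box-counting dimension).** *In both models, for every $\epsilon>0$, the probability that*

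$$N^{-\epsilon}\le\frac{\mathcal N_N(q)}{q\,\min(q,\sqrt N)}\le N^{\epsilon}\qquad\text{for all }q\ge1\tag{2.6}$$

*tends to $1$ as $N\to\infty$. In particular, if $q=\lfloor N^\alpha\rfloor$ with $0<\alpha\le1/2$, then*

$$\frac{\log\mathcal N_N(q)}{\log q}\longrightarrow2\quad\text{in probability.}$$

*The same holds for $V_N-U$, where $U$ is any fixed $C^1$ function.*

The last assertion covers the usual subtraction of the semiclassical potential. The log–log plot of the box count therefore has limiting slope $2$ down to the scale $N^{-1/2}$, and slope $1$ below it. No intermediate slope survives on power scales.

We next turn to the full sequence of levels.

**Theorem 2.4 (Absence of a limiting potential).** *In both models the following hold.*

1. *Almost surely, there is no even real $V\in L^1_{\mathrm{loc}}(\mathbb R)$ for which a self-adjoint realization of (1.1) has spectrum $\{E_j\}_{j\ge1}$.*
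2. *For every nonzero $\psi\ge0$ in $C^1_c(\mathbb R)$, we have $\int V_N\psi\to+\infty$ in probability.*

Thus $V_N$ does not converge even as a distribution. For independent spacings we can give the rate of divergence and the law of the fluctuations.

**Theorem 2.5 (Law of Large Numbers and Central Limit Theorem).** *In model (I), for every $\psi\in C^1_c(\mathbb R)$,*

$$\frac1{\log N}\int V_N\psi\longrightarrow\frac{\sigma^2}{8}\int\psi\quad\text{in probability.}\tag{2.7}$$

*For every $x>0$, the process $y\mapsto N^{-1/2}V_N(x+yN^{-1/2})$ converges in finite-dimensional distributions to the centred stationary Gaussian process with correlation function*

$$R(y,y')=\frac{\sigma^2}{2}\int_0^1\cos\big(2(y-y')\sqrt u\big)\,du.\tag{2.8}$$

*The convergence holds jointly for finitely many distinct $x>0$, with independent limits.*

We do not prove the analogue of Theorem 2.5 in model (II).

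**Outline of the paper.** In Section 3 we linearize the Gelfand–Levitan equation and prove Theorem 2.1. In Section 4 we approximate $\Sigma$ by a log-concave process, which allows us to treat both models together. Sections 5, 6 and 7 contain the proofs of Theorems 2.3, 2.4 and 2.5. The estimates needed for $\mathrm{Sine}_\beta$ are in Appendix A.

## 3. Linearization of the inverse problem: proof of Theorem 2.1

In this section we assume (2.3). By symmetry we take $0\le x\le L$. Constants may depend on $L$, $\epsilon$ and the sequence $(E_j)$, but not on $N$ or $x$.

**3.1. The Weyl function.** For $\operatorname{Im}k>0$, let $u_+$ be the solution of $-u''+V_Nu=k^2u$ that decays at $+\infty$. The Neumann problem on $(0,\infty)$ has the Weyl function

$$M(k^2)=-\frac{u_+(0)}{u_+'(0)}=\int\frac{d\varrho_T(E)}{E-k^2},$$

where $\varrho_T$ is its spectral measure. For the zero potential these objects are $i/k$ and $d\varrho_0=dE/(\pi\sqrt E)$. The next lemma is an instance of the exponential representation used in [5, 6].

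**Lemma 3.1.** *We have*

$$M(k^2)=\frac ik\,e^{-F_T(k)},\qquad F_T(k):=\frac12\int_0^T\frac{s(E)}{E-k^2}\,dE.\tag{3.1}$$

*Proof.* The eigenfunctions of $V_N$ are alternately even and odd. Hence, below $T$, the Herglotz function $M$ has simple poles at $E_1,E_3,\dots$ and simple zeros at $E_2,E_4,\dots$, and it is positive below $E_1$. By evenness, $M/2$ is the diagonal Green function of the whole-line operator at $0$. Its boundary values on $(T,\infty)$ are purely imaginary, because $V_N$ is reflectionless.

So the bounded harmonic function $\arg M-\arg(i/k)$ of $k^2\in\mathbb C_+$ has boundary values $-\frac\pi2s\mathbf 1_{[0,T]}$, and it equals $-\operatorname{Im}F_T$. This proves (3.1) up to a positive factor. The factor is $1$ because $M\sim i/k$ as $k\to i\infty$. □

**Lemma 3.2.** *For $\operatorname{Im}k\ge1$,*

$$|F_T(k)|\le C|k|^{-1/2+\epsilon},\qquad\text{and}\qquad |F_T(k)|\le CT^{1/2+\epsilon}|k|^{-2}\quad\text{if }|k|\ge2\sqrt T.\tag{3.2}$$

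*As $T\to\infty$, $F_T$ converges uniformly in this half-plane to a function $F_\infty$.*

*Proof.* Let $z=k^2$ and $E\ge0$. One of the factors $|\sqrt E\pm k|$ of $|E-z|$ is at least $(E+|k|^2)^{1/2}$, and the other is at least $1$. Hence $|E-z|^2\ge E+|k|^2$.

Let $E_*$ be the point of $[0,T]$ nearest to $z$. For $E\in[0,T]$ we have $|E-E_*|\le|E-z|$ and $1+E+E_*\le3|E-z|^2$. By (2.3),

$$|\Sigma(E)-\Sigma(E_*)|\le C|E-z|^{1/2+\epsilon}.$$

We integrate by parts in (3.1) with this primitive of $s$. Since $|E-z|\ge\max(|k|,|E-E_*|)$, the first bound follows.

For the second bound, we integrate by parts with the primitive $\Sigma$ and use $|E-z|\ge\frac34|k|^2$. The same integration by parts gives locally uniform convergence of $F_T$. The first bound makes the convergence uniform. □

Splitting the line at $|k|=2\sqrt T$, we deduce that for $m\ge1$ and $\alpha<2m-1$,

$$\int_{\operatorname{Im}k=1}|k|^\alpha|F_T(k)|^m\,|dk|\le C\big(1+T^{(2\alpha+2-m)/4+\epsilon}\big).\tag{3.3}$$

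**3.2. The Gelfand–Levitan equation.** By (3.1), the measure $\varrho_T-\varrho_0$ has density $\mathcal O(E^{-3/2})$ at infinity for fixed $T$. Define

$$\Phi(t)=\int\cos(t\sqrt E)\,d(\varrho_T-\varrho_0)(E)\quad(t\ge0),\qquad \Phi(t)=0\quad(t<0),$$

and $\mathcal F(x,y)=\frac12\big(\Phi(x+y)+\Phi(|x-y|)\big)$. The Gelfand–Levitan theorem [14] states that the transformation kernel $K$ of $V_N$, which is smooth for $0\le y\le x$, satisfies

$$K(x,y)+\mathcal F(x,y)+\int_0^xK(x,t)\mathcal F(t,y)\,dt=0,\qquad 2K(x,x)=\int_0^xV_N.\tag{3.4}$$

As in Simon's approach to inverse spectral theory [23], we relate the kernel to the Weyl function by the Laplace transform $\widehat f(k)=\int_0^\infty e^{ikt}f(t)\,dt$. The transforms of $\cos(t\sqrt E)$ and $\sin(t\sqrt E)/\sqrt E$ are $-ik/(E-k^2)$ and $1/(E-k^2)$. Writing $\Phi_1(t)=A_T(t/2)\mathbf 1_{t\ge0}$, we obtain

$$\widehat\Phi=e^{-F_T}-1,\qquad \widehat{\Phi_1}=F_T.$$

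In particular $\Phi=\sum_{m\ge1}(-\Phi_1)^{*m}/m!$ is smooth on $[0,\infty)$, and $\Phi(0)=0$. We also set

$$\Psi=-\Phi+\tfrac12\Phi*\Phi.$$

**Lemma 3.3.** *On $[0,L]$ we have*

$$
\begin{aligned}
&|A_T(x)|\le CT^{1/4+\epsilon}, &&\|A_T\|_{L^2}\le CT^\epsilon,\\
&|\Phi(2x)+A_T(x)|\le CT^\epsilon, &&\|\Phi(2\,\cdot)+A_T\|_{L^2}\le C,\\
&|\Psi(2x)-A_T(x)|\le C, &&\Big|\frac{d}{dx}\big(\Psi(2x)-A_T(x)\big)\Big|\le CT^{1/4+\epsilon}.
\end{aligned}
$$

*Proof.* On the line $\operatorname{Im}k=1$ the function $F_T$ is uniformly bounded. Taylor expansion gives

$$\widehat\Phi+\widehat{\Phi_1}=\mathcal O(|F_T|^2),\qquad \widehat\Psi-\widehat{\Phi_1}=\mathcal O(|F_T|^3),$$

since the quadratic terms cancel in $\widehat\Psi$. We invert the Laplace transform along this line, and use Plancherel's theorem for the $L^2$ norms. The six bounds, read row by row, follow from (3.3) with $(m,\alpha)=(1,0)$, $(2,0)$, $(2,0)$, $(4,0)$, $(3,0)$, $(3,1)$. □

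Let $\mathcal F_x$ be the self-adjoint operator on $L^2(0,x)$ with kernel $\mathcal F$. For $0\le y\le x$, put $f_x(y)=\mathcal F(x,y)$ and $\dot f_x(y)=\partial_x\mathcal F(x,y)$. Unlabelled norms and inner products below are those of $L^2(0,x)$.

**Lemma 3.4.** *For large $N$, the operator $\mathcal R_x=(I+\mathcal F_x)^{-1}$ exists, and*

$$\|\mathcal R_x\|\le C,\qquad \|\mathcal F_xf_x\|\le C,\qquad \|\mathcal F_x\dot f_x\|\le CT^{1/4+\epsilon}.$$

*Proof.* For $f\in L^2(0,x)$, let $\tilde f$ be its even extension, set to zero outside $[-x,x]$. Then

$$\mathcal F_xf(y)=\tfrac12(\Phi*\tilde f)(y)+\tfrac12(\Phi*\tilde f)(-y).$$

After conjugation by $e^{-y}$, convolution with $\Phi$ is the Fourier multiplier $\widehat\Phi(\,\cdot+i)$. Therefore (3.2) gives the smoothing estimate

$$\|\mathcal F_xf\|\le C_\nu\|\tilde f\|_{H^{-\nu}(\mathbb R)},\qquad 0\le\nu<\tfrac12.\tag{3.5}$$

The even extension of $f_x$ is the sum of a translate and a reflected translate of $\frac12\Phi\mathbf 1_{[0,2x]}$. The same holds for $\dot f_x$, with $\Phi'$ in place of $\Phi$. Indicators of intervals are uniformly bounded multipliers on $H^{-\nu}$ for $0\le\nu<1/2$. So (3.5) and (3.3) give

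$$\|\mathcal F_xf_x\|\le C\|e^{-t}\Phi\|_{H^{-1/4}}\le C,\qquad \|\mathcal F_x\dot f_x\|\le C_\nu\|e^{-t}\Phi'\|_{H^{-\nu}}\le C_\nu T^{(1-\nu)/2+\epsilon}.$$

Taking $\nu$ close to $1/2$ proves the last two bounds.

It remains to invert $I+\mathcal F_x$. By Lemma 3.2 the multipliers converge uniformly. Hence $\mathcal F_L$ converges in norm, as $N\to\infty$, to a compact self-adjoint operator $\mathcal F^\infty$. With $f_c(p)=\int_0^Lf(y)\cos(py)\,dy$, Parseval's identity gives

$$\langle f,(I+\mathcal F_L)f\rangle=\int|f_c(\sqrt E)|^2\,d\varrho_T(E)\ge0.\tag{3.6}$$

For odd $j\le N$, formula (3.1) shows that

$$\varrho_T(\{E_j\})=\varrho_{E_{j+1}}(\{E_j\})\exp\Big(-\frac12\int_{E_{j+1}}^T\frac{s(E)}{E-E_j}\,dE\Big).$$

By (2.3), this has a positive limit as $T\to\infty$.

Suppose that $(I+\mathcal F^\infty)f=0$. Then (3.6) forces $f_c(\sqrt{E_j})=0$ for all odd $j$. Condition (2.3) also implies $E_{j+1}-E_j\le CE_{j+1}^{2\epsilon}$, so the number of these zeros in $[0,p]$ grows faster than linearly in $p$. Since $f_c$ is entire of exponential type, $f=0$.

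The Fredholm alternative now gives $I+\mathcal F^\infty\ge2c>0$. Thus $I+\mathcal F_L\ge c$ for large $N$, and the same bound holds for its compressions $I+\mathcal F_x$. □

**Proof of Theorem 2.1.** Equation (3.4) gives $K(x,\cdot)=-\mathcal R_xf_x$. At $y=x$ it reads

$$K(x,x)=-\tfrac12\Phi(2x)-\langle K(x,\cdot),f_x\rangle=-\tfrac12\Phi(2x)+\langle f_x,\mathcal R_xf_x\rangle.\tag{3.7}$$

A direct computation shows that

$$\|f_x\|^2=\frac14\int_0^{2x}\Phi^2+\frac14(\Phi*\Phi)(2x).\tag{3.8}$$

Since $\mathcal R_x=I-\mathcal F_x\mathcal R_x$, we obtain

$$\int_0^xV_N=\Psi(2x)+\int_0^x\Phi(2y)^2\,dy-2\langle\mathcal F_xf_x,\mathcal R_xf_x\rangle.$$

By Lemma 3.3, $\|f_x\|\le C(1+\|A_T\|_{L^2(0,L)})$. Lemmas 3.3 and 3.4 then give (2.5).

Next we differentiate (3.4) in $x$, which yields $\partial_xK(x,\cdot)=-\mathcal R_x\big(\dot f_x+K(x,x)f_x\big)$. Differentiating the first equality in (3.7) and using the second, we find

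$$\frac{d}{dx}K(x,x)=-\Phi'(2x)+K(x,x)^2+2\langle\dot f_x,\mathcal R_xf_x\rangle.$$

By (3.8),

$$2\langle\dot f_x,f_x\rangle=\frac d{dx}\|f_x\|^2-\mathcal F(x,x)^2=\frac14\Phi(2x)^2+\frac12(\Phi*\Phi)'(2x).$$

We arrive at the exact identity

$$V_N(x)=\frac d{dx}\Psi(2x)+2K(x,x)^2+\frac12\Phi(2x)^2-4\langle\mathcal F_x\dot f_x,\mathcal R_xf_x\rangle.\tag{3.9}$$

By Lemmas 3.3 and 3.4, the first term is $A_T'+\mathcal O(T^{1/4+\epsilon})$ and the last is $\mathcal O(T^{1/4+2\epsilon})$. Moreover, $\Phi(2x)=-A_T+\mathcal O(T^\epsilon)$, and (3.7) gives $K(x,x)=\frac12A_T+\mathcal O(T^{2\epsilon})$. As $|A_T|\le CT^{1/4+\epsilon}$, the two middle terms add up to $A_T^2+\mathcal O(T^{1/4+3\epsilon})$. Since $\epsilon$ is arbitrary, (2.4) follows. □

## 4. The parity function of random levels

From now on, $a_N\le N^{\gamma+o(1)}$ means that $a_N=\mathcal O(N^{\gamma+\epsilon})$ for every $\epsilon>0$. In almost sure statements the implied constants may be random.

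We use two standard properties of a centred log-concave random variable $Z$ of variance $v>0$ (see [15]):

$$\mathbb P(|Z|>\lambda\sqrt v)\le e^{1-\lambda},\qquad \mathbb P(|Z|\le\lambda\sqrt v)\le2\lambda.\tag{4.1}$$

Log-concavity is preserved under linear maps and weak limits.

**Proposition 4.1.** *In both models, on a suitable probability space, $\Sigma=Y+r$ with $Y(0)=0$, and the following hold.*

1. *Almost surely, $r$ is locally bounded and $|r(E)|\le E^{o(1)}$.*
2. *The finite-dimensional distributions of $Y$ are centred and log-concave, and $\operatorname{Var}(Y(n)-Y(m))\le C|n-m|$ for integers $m,n\ge0$.*
3. *If $n\ge2$ is an integer or $\infty$, and $g\in H^1(0,n)$, then, with norms in $L^2(0,n)$,*

$$c\|g\|^2-C\|g'\|^2\le\operatorname{Var}\int_0^ng\,dY\le C\|g\|^2+C\|g'\|^2.\tag{4.2}$$

*In model (I) one can take $Y=\sigma B$, with $B$ a standard Brownian motion.*

*Proof.* Model (II) is treated in Appendix A. For model (I) we use the strong approximation theorem of Bashtova and Shashkin [1, Theorem 1]. It applies to a process whose increments split into i.i.d. cycles, when the length of a cycle and the maximal increment within it have exponential moments. If the increment over a cycle is centred, the process equals $\varsigma B(t)+\mathcal O(\log t)$ almost surely. Here $\varsigma^2$ is the variance of that increment divided by the mean cycle length.

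For $\Sigma$, the cycles are $[E_{2m-2},E_{2m}]$, with $E_0=0$. They have mean length $2$ and increments $\xi_{2m-1}-\xi_{2m}$, so $\varsigma=\sigma$. Properties 2 and 3 are immediate for Brownian motion. □

We define the linear counterpart of $A_T$ by

$$\mathcal A_N(x)=\int_0^N\frac{\sin(2x\sqrt E)}{2\sqrt E}\,dY(E).$$

**Lemma 4.2.** *Almost surely, (2.3) holds, and for every $L>0$,*

$$\sup_{[0,L]}|V_N-A_T'|\le N^{1/4+o(1)},\qquad \sup_{[0,L]}|V_N|\le N^{1/2+o(1)},\tag{4.3}$$

$$\|V_N-\mathcal A_N'\|_{L^2(0,L)}\le N^{1/4+o(1)},\qquad \|A_T-\mathcal A_N\|_{L^2(0,L)}=\mathcal O(1).\tag{4.4}$$

*Proof.* By (4.1) and the Borel–Cantelli lemma, $|Y(n)-Y(m)|\le C\sqrt{n-m}\,\log^2n$ for all $m<n$ and large $n$. Since $|r(E)|\le E^{o(1)}$ and $\Sigma$ is $1$-Lipschitz, (2.3) follows.

We have $|T-N|\le N^{1/2+o(1)}$, by the law of the iterated logarithm in model (I) and by (A.3) in model (II). Let $A_N$ denote (2.2) with $N$ in place of $T$. Integration by parts and (2.3) give, uniformly on $[0,L]$,

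$$|A_T'-A_N'|\le N^{1/4+o(1)},\qquad |A_T-A_N|\le N^{-1/4+o(1)}.$$

Next, integrating by parts and substituting $E=p^2$,

$$A_N'(x)-\mathcal A_N'(x)=r(N)\cos(2x\sqrt N)+2x\int_0^{\sqrt N}r(p^2)\sin(2xp)\,dp,$$

$$A_N(x)-\mathcal A_N(x)=-x\int_1^{\sqrt N}\frac{r(p^2)}{p}\cos(2xp)\,dp+\mathcal O(1).$$

These differences are at most $N^{1/2+o(1)}$ and $N^{o(1)}$, respectively, in the supremum norm on $[0,L]$. By Plancherel's theorem, they are at most $N^{1/4+o(1)}$ and $\mathcal O(1)$ in $L^2(0,L)$.

Finally, (4.2) gives

$$\operatorname{Var}\mathcal A_N'(x)\le CN,\qquad \operatorname{Var}\mathcal A_N(x)\le C\log N,\qquad 0\le x\le L.\tag{4.5}$$

Integration by parts bounds $\mathcal A_N'$ and $\mathcal A_N''$ by $\mathcal O(N^3)$. We apply (4.1) on a mesh of spacing $N^{-3}$ and use the Borel–Cantelli lemma. This gives $\sup|\mathcal A_N'|\le N^{1/2+o(1)}$ and $\sup|\mathcal A_N|\le N^{o(1)}$ on $[0,L]$. The same bounds therefore hold for $A_T'$ and $A_T$. All the claims now follow from (2.4). □

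## 5. Box-counting dimension: proof of Theorem 2.3

Fix $\epsilon\in(0,1/4)$ and put $h=N^{-1/2}$. We first show that $V_N$ typically changes by almost $\sqrt N$ over a distance $h$.

We have $\mathcal A_N'(x+h)-\mathcal A_N'(x)=\int_0^Ng\,dY$, where

$$g(E)=-2\sin\big((2x+h)\sqrt E\big)\sin\big(h\sqrt E\big).$$

For fixed $x>0$, the Riemann–Lebesgue lemma gives $\|g\|^2\sim2N\int_0^1\sin^2\sqrt u\,du$, while $\|g'\|^2=\mathcal O(\log N)$. By (4.2) and (4.1),

$$\mathbb P\big(|\mathcal A_N'(x+h)-\mathcal A_N'(x)|\le N^{1/2-\epsilon/2}\big)\longrightarrow0.$$

By Fubini's theorem, the measure of the set of $x\in[a,b]$ for which this event occurs tends to zero in probability. Together with (4.4), this shows that, with probability tending to $1$,

$$\int_a^{b-h}|V_N(x+h)-V_N(x)|\,dx\ge N^{1/2-\epsilon}.\tag{5.1}$$

Let $\omega$ be the oscillation of $V_N$ on $[a,b]$. By (5.1) and (4.3), with probability tending to $1$,

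$$cN^{1/2-\epsilon}\le\omega\le N^{1/2+\epsilon}.\tag{5.2}$$

We also need an upper bound for $V_N'$. If a reflectionless potential has spectrum in $[-\kappa^2,\infty)$, its $m$-th derivative is bounded by $C_m\kappa^{m+2}$, where $C_m$ depends only on $m$ [11, 16]. Applied to $V_N-T$, this gives $|V_N^{(m)}|\le C_mT^{1+m/2}$. The Landau–Kolmogorov inequality on $[a,b]$ reads

$$\|V_N'\|_\infty\le C_m\big(\|V_N\|_\infty+\|V_N\|_\infty^{1-1/m}\|V_N^{(m)}\|_\infty^{1/m}\big).$$

Using (4.3) and taking $m$ large, we obtain, almost surely,

$$\sup_{[a,b]}|V_N'|\le N^{1+o(1)}.\tag{5.3}$$

Now divide $[a,b]$ into $q$ equal intervals $I_i$, and put $\Omega_q=\sum_i\operatorname{osc}_{I_i}V_N$. Counting cells column by column gives

$$\frac{q\,\Omega_q}{\omega}\le\mathcal N_N(q)\le\min\Big(q^2,\ 2q+\frac{q\,\Omega_q}{\omega}\Big).\tag{5.4}$$

By (5.3), $\Omega_q\le\int_a^b|V_N'|\le N^{1+o(1)}$.

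For the lower bound, $|V_N(x+h)-V_N(x)|$ is at most the sum of $\operatorname{osc}_{I_i}V_N$ over the $I_i$ that meet $[x,x+h]$. Integrating in $x$ and using (5.1), we get

$$N^{1/2-\epsilon}\le\Big(h+\frac{b-a}{q}\Big)\Omega_q,\qquad\text{so that}\qquad \Omega_q\ge cN^{1/2-\epsilon}\min(q,\sqrt N).$$

We insert these bounds and (5.2) into (5.4). As $\epsilon$ is arbitrary, (2.6) follows for all $q$ simultaneously. Subtracting a fixed $C^1$ function affects (5.1)–(5.3) only through constants. □

## 6. Absence of a limiting potential: proof of Theorem 2.4

**Part 1.** For large $p$, let $k=p+i\log p$, and write $k^2=w+i\eta$, so that $\eta=2p\log p$. Put

$$g_p(E)=\frac{\eta^2}{(E-w)^2+\eta^2}.$$

Then

$$2\eta\operatorname{Im}F_\infty(k)=\int_0^\infty g_p\,s\,dE=\int_0^\infty g_p\,dY-\int_0^\infty g_p'\,r\,dE.$$

The last integral is almost surely at most $p^{o(1)}$ in modulus. Since $\|g_p\|^2\asymp\eta$ and $\|g_p'\|^2\asymp\eta^{-1}$, (4.2) and (4.1) give

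$$\mathbb P\Big(\Big|\int_0^\infty g_p\,dY\Big|\le p^{1/4}\Big)\le Cp^{-1/4}.$$

By the Borel–Cantelli lemma, almost surely

$$p\,|F_\infty(p+i\log p)|\longrightarrow\infty\qquad\text{along }p=2^m.\tag{6.1}$$

Fix a realization satisfying (2.3) and (6.1). Suppose that an even $V\in L^1_{\mathrm{loc}}$ has spectrum $\{E_j\}$. The operator is bounded below, so it is in the limit point case at $\pm\infty$ [9]. Its eigenvalues are therefore simple, and its eigenfunctions are alternately even and odd. The proof of Lemma 3.1 shows that its Neumann Weyl function is $M=(i/k)e^{-F_\infty}$.

Let $\widetilde M$ be the Neumann Weyl function of $V\mathbf 1_{[0,1]}$. The Volterra equation for the Jost solution gives $\widetilde M=(i/k)(1+\mathcal O(1/|k|))$ for large $k$ in the upper half-plane.

Both $M$ and $\widetilde M$ belong to the Weyl disc of the interval $[0,1]$. The diameter of this disc is $\big(\eta\int_0^1|u|^2\big)^{-1}$, where

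$$u(x)=\cos kx+\mathcal O\big(e^{x\operatorname{Im}k}/|k|\big)$$

is the solution with $u(0)=1$ and $u'(0)=0$. For $k=p+i\log p$ the diameter is $\mathcal O(p^{-3})$. Hence $e^{-F_\infty(k)}=1+\mathcal O(1/p)$. Since $F_\infty(k)\to0$ by (3.2), we get $F_\infty(k)=\mathcal O(1/p)$, which contradicts (6.1).

**Part 2.** Let $\psi\in C^1_c(-L,L)$. We integrate (2.5) against $-\psi'$ and use (4.4). By (4.5), $\mathbb E\|\mathcal A_N\|^2_{L^2(0,L)}\le C\log N$. Therefore

$$\int V_N\psi=\int\mathcal A_N^2\,\psi+\mathcal O_{\mathbb P}\big(\sqrt{\log N}\big),\tag{6.2}$$

where $\mathcal O_{\mathbb P}$ denotes a bound in probability.

For fixed $x\ne0$, the function $g(E)=\sin(2x\sqrt E)/(2\sqrt E)$ satisfies, on $(0,N)$,

$$\|g\|^2=\tfrac18\log N+\mathcal O(1),\qquad \|g'\|^2=\mathcal O(1).\tag{6.3}$$

By (4.2) and (4.1), $\mathbb P\big(\mathcal A_N(x)^2\le(\log N)^{3/4}\big)\to0$. If $\psi\ge0$, Fubini's theorem gives $\int\mathcal A_N^2\psi\ge\frac12(\log N)^{3/4}\int\psi$ with probability tending to $1$. The claim follows from (6.2). □

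## 7. Independent spacings: proof of Theorem 2.5

**Law of Large Numbers.** In model (I), $\mathcal A_N$ is a centred Gaussian process with covariance

$$\Gamma_N(x,x')=\frac{\sigma^2}{4}\int_0^N\sin(2x\sqrt E)\sin(2x'\sqrt E)\,\frac{dE}{E}.$$

This is $\mathcal O(\log N)$ uniformly on compact sets, and it stays bounded for fixed $|x|\ne|x'|$. By (6.3), Wick's formula and dominated convergence,

$$\frac1{\log N}\,\mathbb E\int\mathcal A_N^2\psi\to\frac{\sigma^2}8\int\psi,\qquad \operatorname{Var}\int\mathcal A_N^2\psi=2\iint\Gamma_N^2\,\psi(x)\psi(x')\,dx\,dx'=o(\log^2N).$$

Together with (6.2), this proves (2.7).

**Central Limit Theorem.** Fix finitely many $x_i>0$ and real numbers $y_i,\theta_i$, and set

$$g(E)=\sum_i\theta_i\cos\big(2(x_i+y_iN^{-1/2})\sqrt E\big).$$

By (4.3) and the Cramér–Wold device, it suffices to find the limit law of $N^{-1/2}\int_0^Tsg\,dE$. Note that $|g^{(l)}(E)|\le C(1+E)^{-l/2}$ for $l=0,1,2$, uniformly in $N$.

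Consider the $m$-th cycle, and write $\tau_m=E_{2m-2}$, $\xi=\xi_{2m-1}$ and $\xi'=\xi_{2m}$. Taylor's formula gives

$$\int_{\tau_m}^{\tau_{m+1}}sg\,dE+\frac{g(\tau_{m+1})-g(\tau_m)}2=(\xi-\xi')g(\tau_m)+\zeta_mg'(\tau_m)+\mathcal O\Big(\frac{(1+\xi+\xi')^3}{1+\tau_m}\Big),\tag{7.1}$$

where

$$\zeta_m=\tfrac12(\xi^2-\xi'^2)-\xi\xi'+\tfrac12(\xi+\xi').$$

Both $\xi-\xi'$ and $\zeta_m$ are centred and independent of the previous cycles.

We sum (7.1) over $m\le N/2$. The second term on the left telescopes, and the omitted part of $[0,T]$ has length $\mathcal O_{\mathbb P}(1)$. Since $\tau_m\sim2m$ almost surely, the remainders add up to $\mathcal O_{\mathbb P}(\log N)$. For the same reason, $\sum\zeta_mg'(\tau_m)$ is a martingale with predictable variation $\mathcal O(\log N)$. Thus

$$\int_0^Tsg\,dE=\sum_{m\le N/2}(\xi_{2m-1}-\xi_{2m})\,g(\tau_m)+\mathcal O_{\mathbb P}(\log N).$$

The sum on the right is a martingale with predictable variation

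$$2\sigma^2\sum_{m\le N/2}g(\tau_m)^2=\sigma^2\int_0^Ng^2\,dE+\mathcal O_{\mathbb P}(\sqrt N).$$

To see this equality, replace the factor $2$ by $\tau_{m+1}-\tau_m$, which changes the sum by a martingale of variance $\mathcal O(N)$. The resulting Riemann sum differs from the integral by $\mathcal O_{\mathbb P}(\sqrt N)$.

The Lindeberg condition holds because $g$ is bounded and the spacings are i.i.d. with finite variance. Finally, the Riemann–Lebesgue lemma gives

$$\frac{\sigma^2}N\int_0^Ng^2\,dE\longrightarrow\sum_{i,j:\ x_i=x_j}\theta_i\theta_jR(y_i,y_j).$$

The martingale Central Limit Theorem [8, Corollary 3.1] completes the proof. □

## Appendix A. Spacings of the $\mathrm{Sine}_\beta$ process

We prove Proposition 4.1 in model (II), with

$$Y(E)=\sum_{1\le j\le E}(-1)^{j-1}(\xi_j-1).$$

Convexity of the logarithmic interaction is a standard tool for $\beta$-ensembles, see for instance [3]. We combine it with a Cramér–Rao argument to bound variances from both sides.

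**Lemma A.1.** *The vector $(\xi_1,\dots,\xi_n)$ is log-concave, and $\mathbb E\xi_j=1$. There is $c_\beta>0$ such that, for all real $g_1,\dots,g_n$, the variable $Z=\sum_{j\le n}(-1)^{j-1}g_j(\xi_j-1)$ satisfies*

$$c_\beta\sum_{j<n,\ j\text{ odd}}(g_j+g_{j+1})^2\le\operatorname{Var}Z\le\frac2\beta\sum_{j\le n}g_j^2.\tag{A.1}$$

*Proof.* Consider the circular $\beta$-ensemble of $J$ points on $\mathbb R/J\mathbb Z$, seen from a uniformly chosen point $t_0=0$. The other points $0<t_1<\dots<t_{J-1}<J$ have density proportional to $e^{-\mathcal H}$, where

$$\mathcal H=-\beta\sum_{0\le i<j<J}\log d_{ij},\qquad d_{ij}=\frac J\pi\Big|\sin\frac{\pi(t_j-t_i)}J\Big|.$$

Extend the labels by $t_{j+J}=t_j+J$. The spacings $\xi_j=t_j-t_{j-1}$ are cyclically stationary with mean $1$.

As $J\to\infty$ the ensemble converges to $\mathrm{Sine}_\beta$ [13, 18]. All these processes are stationary with intensity $1$, so their Palm measures converge too, and hence so do the spacings. We therefore work with large finite $J$.

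The Hessian of $\mathcal H$, with $v_0=v_J=0$, satisfies

$$\mathcal H''(v,v)=\beta\sum_{i<j}\frac{(v_i-v_j)^2}{d_{ij}^2}\ge\beta\sum_{j=1}^J\frac{(v_j-v_{j-1})^2}{\xi_j^2}.\tag{A.2}$$

In particular the law is log-concave. Each $\xi_j$ is positive and log-concave with mean $1$. So $\mathbb E\xi_j^2\le2$, and the tails of $\xi_j$ are exponential, uniformly in $J$. Consequently, moments converge as $J\to\infty$.

The Brascamp–Lieb inequality [4] states that $\operatorname{Var}Z\le\mathbb E\langle\nabla Z,(\mathcal H'')^{-1}\nabla Z\rangle$. With (A.2) it gives

$$\operatorname{Var}Z\le\beta^{-1}\sum_jg_j^2\,\mathbb E\xi_j^2,$$

which is the upper bound in (A.1).

For the lower bound, put $b_j=g_j+g_{j+1}$ for odd $j<n$, and $b_j=0$ otherwise. With $\partial_j=\partial/\partial t_j$, define

$$v_j=b_j\,\xi_j\xi_{j+1},\qquad D=\sum_j\big(v_j\,\partial_j\mathcal H-\partial_jv_j\big).$$

For fixed $J$ the function $D$ is bounded, and the density vanishes when two points collide. We may therefore integrate by parts without boundary terms. Since $\partial_iv_j=0$ for distinct odd $i,j$, this yields

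$$\mathbb E[ZD]=\mathbb E[\xi_1\xi_2]\sum_jb_j^2,\qquad \mathbb E D^2=\mathbb E\,\mathcal H''(v,v)+\sum_jb_j^2\,\mathbb E(\xi_{j+1}-\xi_j)^2.$$

Comparing chords with arcs, we have

$$\mathcal H''(v,v)\le C\sum_jb_j^2\,\xi_j^2\xi_{j+1}^2\sum_{0<|l|<J}(t_{j+l}-t_j)^{-2}.$$

For $l>0$, the variable $t_{j+l}-t_j$ is log-concave with mean $l$. Its variance is at most $2l/\beta$, by the upper bound already proved. By (4.1), it is smaller than $l/2$ with probability at most $Ce^{-c\sqrt l}$. It is also always at least $\xi_{j+1}$. Hence

$$\mathbb E\big[\xi_j^2\xi_{j+1}^2(t_{j+l}-t_j)^{-2}\big]\le Cl^{-2},$$

and the same holds for $l<0$. So $\mathbb ED^2\le C\sum_jb_j^2$, uniformly in $J$.

The Cauchy–Schwarz inequality now gives $\operatorname{Var}Z\ge c\,(\mathbb E\xi_1\xi_2)^2\sum_jb_j^2$. We let $J\to\infty$. The limit of $\mathbb E\xi_1\xi_2$ is positive because $\mathrm{Sine}_\beta$ has no multiple points. □

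**Proof of Proposition 4.1 in model (II).** Property 2 is contained in Lemma A.1. Property 3 follows from (A.1) with $g_j=g(j)$. Indeed, the Sobolev and Poincaré inequalities on intervals of length at most $3$ give

$$\sum_{j\le n}g(j)^2\le C\|g\|^2+C\|g'\|^2,\qquad \|g\|^2\le C\sum_{j<n,\ j\text{ odd}}\big(g(j)+g(j+1)\big)^2+C\|g'\|^2.$$

The case $n=\infty$ follows by passing to the limit in $L^2$.

For property 1 we use a theorem of Najnudel and Virág [17]: the number of points of the stationary $\mathrm{Sine}_\beta$ process in an interval of length $\ell$ has variance at most $C\log(2+\ell)$. The stationary process is obtained from the Palm measure by weighting with $\xi_1$ and placing the origin uniformly in the first gap. Chebyshev's inequality for the intervals $(0,j\pm\log j]$ then gives

$$\mathbb E\big[\xi_1;\ |E_j-j|>\xi_1+\log j\big]\le\frac{C}{\log j}.$$

Since $0<\xi_1<\infty$ almost surely, it follows that $\mathbb P(|E_j-j|\le2\log j)\to1$.

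The variable $E_j-j$ is centred and log-concave. By the second bound in (4.1), its standard deviation is therefore $\mathcal O(\log j)$. The first bound in (4.1) and the Borel–Cantelli lemma give, almost surely,

$$|E_j-j|\le\log^3j\qquad\text{for all large }j.\tag{A.3}$$

Finally, $|\Sigma(E_j)-Y(j)|\le1$, and $\Sigma$ is $1$-Lipschitz. With $j=\lfloor E\rfloor$, we conclude that $|r(E)|\le2+|E_j-j|\le E^{o(1)}$. □
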